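\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{ques}[equation]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Generic free algebraic sets and commuting solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: We prove that, after a generic perturbation of sufficiently large degree, any system of $k$ free polynomial equations $p(X,Y_1,\dots,Y_k)=0$ has only non-singular solutions over a generic $n$-by-$n$ matrix $X$, and these all commute with $X$. The degree needed is $1+n/\sqrt k$ up to absolute constants, so no one degree works for all $n$; but one explicit entire perturbation does.

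\section{Introduction}

By a \emph{system} we shall mean a $k$-tuple $p=(p_1,\dots,p_k)$ of complex polynomials in the non-commuting variables $X,Y_1,\dots,Y_k$. Write $\M_n$ for the $n$-by-$n$ complex matrices. A \emph{solution over} $X\in\M_n$ is a tuple $Y\in\M_n^k$ with $p(X,Y)=0$. It is \emph{commuting} if each $Y_i$ commutes with $X$, and \emph{non-singular} if $\frac{\partial p}{\partial Y}(X,Y)$ is invertible on $\M_n^k$. A property holds for a \emph{generic} point of a finite dimensional affine space if it holds off a proper algebraic subset.

Agler and McCarthy \cite{am} put forward the principle that, for generic $p$ and generic $X$, every solution is commuting. Two examples show what is at stake. For
\[
p(X,Y)=aX^2+bXY+cYX
\]
they prove that a non-commuting solution requires eigenvalues $\lambda,\mu$ of $X$ with $b\lambda+c\mu=0$. On the other hand, $Y^2-1$ has non-commuting solutions over every non-scalar $X$. Their general result \cite[Theorem 9.7]{am}, deduced from their implicit function theorem, is that non-singular solutions are commuting. It does not decide whether there are singular solutions over a generic $X$, as there are for $Y^2-1$.

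Further inverse and implicit function theorems for nc functions are due to Pascoe \cite{pas}; Abduvalieva and Kaliuzhnyi-Verbovetskyi \cite{akv}; Klep and \v Spenko \cite{ks}; and Mancuso \cite{man}. These too concern non-singular points. The principle has been verified for another equation that is linear in $Y$ in \cite{am2}. Bourgeois \cite{bou} proved that all solutions of a unilateral equation $Y^D+B_{D-1}Y^{D-1}+\dots+B_0=0$ with generic commuting coefficients commute with the coefficients, and treated some quadratic equations as well. Lu \cite{lu} studied the dimension of the set of non-commuting solutions of a homogeneous quadratic. We know of no earlier proof of the principle for general polynomials of degree greater than two.

Our main result, Theorem~\ref{thm:main}, rules out the singular solutions and describes the exceptional matrices $X$. For one equation it gives the following.

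\begin{theorem}\label{thm:one}
Let $n\ge2$ and $D\ge 2n-2$, and let $p(X,Y)$ be a generic free polynomial of degree $D$. There are algebraic sets $C_m\subset\C^m$, $2\le m\le n$, of dimension at most one, with this property: if $X\in\M_n$ has distinct eigenvalues, and for no $m$ do $m$ of them form a point of $C_m$, then every solution over $X$ is commuting. Over a generic $X\in \M_n$ there are exactly $D^n$ solutions, all commuting and non-singular.
\end{theorem}

As in the theorems of Bertini and Sard, we can start from an arbitrary system and perturb it. Let $\cP_D$ be the space of systems of degree at most $D$.

\begin{defin}
An integer $D\ge2$ is \emph{sufficient} for $(n,k)$ if for every system $f$, of any degree, a generic $p\in f+\cP_D$ has only commuting solutions over a generic $X\in\M_n$.
\end{defin}

Theorems~\ref{thm:main} and \ref{thm:sharp} determine the least sufficient degree up to absolute constants.

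\begin{theorem}\label{thm:threshold}
Let $n,D\ge2$ and $k\ge1$. Then $D$ is sufficient for $(n,k)$ if
\begin{equation}\label{eq:range}
D\ \ge\ \min\Big\{\,2n-2,\ \ 1+\frac{n^2}{k},\ \ \frac{500\,n}{\sqrt k}\,\Big\},
\end{equation}
and is not sufficient if $D\le \dfrac{n}{1+\sqrt{2k}}-2$.
\end{theorem}

In particular, quadratic perturbations are enough when $k\ge n^2$, whereas for fixed $k$ no finite dimensional space of polynomial perturbations serves for all $f$ and $n$. Transcendental perturbations behave better. We show in Theorem~\ref{thm:entire} that for \emph{every} free polynomial $f$, \emph{every} $c\neq0$ and \emph{every} $n$, the equation
\[
f(X,Y)+c\sum_{j\ge0}\frac{X^jYX^{2j}}{j!}=0
\]
has only commuting solutions over $X$, for all $X$ off a proper analytic subset of $\M_n$.

We do not settle whether, in the particular case $f=0$, a fixed degree $D\geq 3$ works for all $n$; see Question~\ref{q}.

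The proof of Theorem~\ref{thm:main} counts pairs consisting of an equation and a solution. This is the classical incidence argument, used for instance by Katz \cite{katz} for curves on hypersurfaces. For $D\ge2n-2$ the count is short, and needs only Sections~\ref{sec:back} and \ref{sec:main}. For smaller $D$ one must bound the set of $Y$ that impose few conditions on $p$, which we do in Sections~\ref{sec:chains} and \ref{sec:slow}. Our use of closed subspaces there is modelled on Sapozhenko's method for counting sets with small neighborhoods in a graph \cite{sap}.

\section{Background material}\label{sec:back}

We use the standard facts about constructible sets and the dimensions of fibres of algebraic maps without comment.

The \emph{graph} of $Y\in\M_n^k$ has vertices $1,\dots,n$, with $a\ne b$ joined if some $Y_i$ has a non-zero $(a,b)$ or $(b,a)$ entry. Call $Y$ \emph{connected} if its graph is.

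\begin{lemma}\label{lem:torus}
Let $p$ be a system, or a $k$-tuple of everywhere convergent free power series, and let $X\in\M_n$ be diagonal with distinct eigenvalues.

(i) If $Y$ is a solution over $X$, then $(X,Y)$ is, up to a permutation of the basis, a direct sum of connected solutions. It is commuting if and only if all the summands have size one.

(ii) If there is a connected solution over $X$, there is an $(n-1)$-dimensional family of them.

(iii) If there are only finitely many solutions over $X$, they are all commuting.
\end{lemma}

\begin{proof}
For (i), split the graph into components. Conjugation by invertible diagonal matrices fixes $X$ and preserves both the solutions and their graphs. The stabilizer of a connected tuple consists of scalars, which gives (ii). A non-diagonal tuple has an infinite orbit, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:kron}
Let $\ell$ be an operator on $\C^N$ with distinct eigenvalues. The subspaces $U$ with $\dim(U+\ell U)\le\dim U+d$ form a family of dimension at most $dN$.
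\end{lemma}

\begin{proof}
Apply Kronecker's normal form \cite[Ch.~XII]{gan} to the pair of maps $U\to U+\ell U$ given by the inclusion and by $\ell$. As the inclusion is injective, $U$ is the sum of an $\ell$-invariant subspace and at most $d$ spaces of the form $\operatorname{span}\{v,\ell v,\dots,\ell^cv\}$ with $c<N$. There are finitely many invariant subspaces, and each $v$ contributes $N$ parameters.
\end{proof}

The following notation is fixed for Sections~\ref{sec:chains} and \ref{sec:slow}. Let $\Lambda\subset\C$ have at most $n$ elements, let $G=\Lambda\times\Lambda$, and let $\cE$ be the space of functions on $G$. Let $S_a$ be the space of polynomials of degree at most $a$ in two commuting variables $s,t$; they act on $\cE$ by multiplication. If $X$ is the diagonal matrix whose entries are the points of $\Lambda$, then $\cE$ is the space of matrices of the same size, and
\begin{equation}\label{eq:grid}
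X^aYX^b=s^at^b\cdot Y .
\end{equation}
For a subspace $V\subseteq\cE$, let $S_aV$ be the span of the products, and put $V:S_a=\{v\in\cE : S_av\subseteq V\}$. With respect to the bilinear form $\sum_{g\in G}v(g)w(g)$ we have $(V:S_a)^\perp=S_aV^\perp$.

\section{Chains of subspaces}\label{sec:chains}

A \emph{chain} is a sequence $F=(F_i)_{i\in\mathbb Z}$ of subspaces of $\cE$ such that $S_1F_{i-1}\subseteq F_i$. We view $G$ as a subset of the projective plane, and $S_a$ as the forms of degree $a$. For a point $\xi\notin G$ of the projective plane, let $L_\xi\subset S_1$ be the linear forms that vanish at $\xi$, and put
\begin{gather*}
d_i=\dim F_i/F_{i-1},\qquad \mu_i(\xi)=\dim F_i/L_\xi F_{i-1},\\
\kappa_i(\xi)=\mu_{i+1}(\xi)+d_i-d_{i+1}.
\end{gather*}

To interpret these numbers, let $z\in S_1$ have no zero on $G$. The spaces $M_i=F_i/zF_{i-1}$ have dimension $d_i$, and $M=\bigoplus M_i$ is a finite dimensional graded module over a polynomial ring in two variables, with linear forms $S_1/\C z$. If $L_\xi$ is spanned by $z$ and $\ell$, then $\kappa_i(\xi)$ and $\mu_{i+1}(\xi)$ are the dimensions of the kernel and cokernel of $\ell:M_i\to M_{i+1}$. Set
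\[
w(\xi)=\sum_i\kappa_i(\xi)=\dim\ker(\ell|M)=\dim M/\ell M,
\]
and note that
\begin{equation}\label{eq:tele}
\sum_{i\ge j}\kappa_i(\xi)=d_j+\sum_{i>j}\mu_i(\xi).
\end{equation}

The function $\mu_i$ is upper semicontinuous. Let $\rho_i$ be its generic value, and $\mu_i(\Gamma)$ its generic value on an irreducible curve $\Gamma$. If $\Gamma$ has degree $e$, then
\begin{equation}\label{eq:pencil}
\mu_i(\Gamma)\le\rho_i+d_i/e .
\end{equation}
Indeed, let $z=0$ be a generic line. The pencil of maps $\ell:M_{i-1}\to M_i$ has a non-zero minor of size $d_i-\rho_i$. This is a binary form of degree at most $d_i$, and it vanishes to order at least $\mu_i(\Gamma)-\rho_i$ at each of the $e$ points where the line meets $\Gamma$.

\begin{lemma}\label{lem:tangent}
Let $\cF$ be an irreducible variety of chains, on which each $\dim F_i$ is constant. Suppose that for some $F\in\cF$ the generic value of $w$ is $w_0$, and $w(\xi)\le w_1$ for all but finitely many $\xi$. Then $\dim\cF\le w_0w_1$.
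\end{lemma}

\begin{proof}
Choose a line $z=0$ that misses $G$ and the exceptional points, and contains a point $\xi_0$ with $w(\xi_0)=w_0$. Take a basis $z,\ell,\ell'$ of $S_1$ with $\ell(\xi_0)=0$. Let $\alpha=\ell/z$ and $\beta=\ell'/z$, as operators on $\cE$.

The smallest and largest members of a chain are $S_1$-invariant, so are coordinate subspaces, and so are constant on $\cF$. Replace $\cE$ by their quotient. The spaces $\hat F_i=z^{-i}F_i$ form a flag whose associated graded space is $M$. Say that an operator has order at most $a$ if it maps every $\hat F_i$ into $\hat F_{i+a}$. The chain condition says that $\alpha$ and $\beta$ have order at most $1$.

A tangent vector to the flag variety is an operator $g$, taken modulo operators of order at most $0$. If it is tangent to $\cF$, differentiating the chain condition shows that $[\alpha,g]$ and $[\beta,g]$ have order at most $1$. So if $g$ has order at most $a$, where $a\ge1$, the map of degree $a$ that it induces on $M$ commutes with $\alpha$ and $\beta$. Filtering the tangent space by order, we get
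\[
\dim\cF\le\dim\End_{\C[\alpha,\beta]}M .
\]

Over $\C[\alpha]$, the module $M$ has $w_0$ homogeneous generators. Let $\tilde M\to M$ be the corresponding surjection from a free graded $\C[\alpha]$-module, and lift $\beta$ to a $\C[\alpha]$-linear map of degree one on $\tilde M$. Triangularize $\beta/\alpha$ on the degree zero part of $\tilde M[\alpha^{-1}]$, and intersect the resulting submodules of $\tilde M[\alpha^{-1}]$ with $\tilde M$. This filters $\tilde M$ with $w_0$ quotients, each free of rank one over $\C[\alpha]$ and each killed by some $\beta-c\alpha$ with $c\in\C$. The homomorphisms from such a quotient to $M$ form the space $\ker(\beta-c\alpha\,|M)$, which has dimension at most $w_1$. Hence $\dim\End M\le\dim\Hom(\tilde M,M)\le w_0w_1$.
\end{proof}

The chain \emph{generated} by a subspace $V$ has $F_a=S_aV$ for $a\ge0$, and $F_a=0$ for $a<0$. For such a chain put $\eps_a=d_a/(a+1)$, $a\ge0$. Part (ii) below is a two-variable version, for modules, of the bounds of Macaulay and Green \cite{green}.

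\begin{lemma}\label{lem:growth}
(i) In any chain, if $F_{a+1}=S_1F_a$, then $\mu_{a+1}(\xi)\le\mu_a(\xi)$.

(ii) In a generated chain, $\rho_a\le\eps_a\le\eps_{a-1}$ for $a\ge1$.

(iii) In a generated chain, suppose $b\ge1$ and $\eps_b\le\eps$, and let $R=n\sqrt{2\eps}$. Then $d_a\le R$ for $a\ge b$, and for all but finitely many $\xi$,
\[
\sum_{a>2b}\mu_a(\xi)\le6R+n .
\]
\end{lemma}

\begin{proof}
(i) A linear form that does not vanish at $\xi$ maps $F_a/L_\xi F_{a-1}$ onto $F_{a+1}/L_\xi F_a$.

(ii) Let $\Gamma=\{\gamma=0\}$ be an irreducible curve of degree $e\le a$, and suppose that multiplication by $\gamma$ is injective on $F_{a-e}$. We claim that
\begin{equation}\label{eq:curve}
\mu_a(\Gamma)\le\max_{a-e<i\le a}\eps_i .
\end{equation}
Take a linear form $\ell_0$ that is not identically zero on $\Gamma$. For $\phi\in S_a$, $v\in V$ and $\ell_0(\xi)\ne0$ we have
\[
\phi v\equiv(\phi/\ell_0^a)(\xi)\,\ell_0^av \pmod{L_\xi F_{a-1}}.
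\]
So there are $v_1,\dots,v_\mu\in V$, where $\mu=\mu_a(\Gamma)$, such that the $\ell_0^av_i$ form a basis of $F_a/L_\xi F_{a-1}$ for generic $\xi\in\Gamma$. Suppose $\sum\phi_iv_i\in\gamma F_{a-e}$ with $\phi_i\in S_a$. As $\gamma F_{a-e}\subseteq L_\xi F_{a-1}$ for $\xi\in\Gamma$, every $\phi_i$ vanishes on $\Gamma$, and so is divisible by $\gamma$. Therefore
\[
\mu\sum_{a-e<i\le a}(i+1)=\mu\dim S_a/\gamma S_{a-e}\le\dim F_a/\gamma F_{a-e}=\sum_{a-e<i\le a}d_i,
\]
which proves \eqref{eq:curve}. Taking $\Gamma$ to be a line that misses $G$ gives $\rho_a\le\eps_a$. Then $d_a\le d_{a-1}+\rho_a\le d_{a-1}+\eps_a$, which rearranges to $\eps_a\le\eps_{a-1}$.

(iii) We have $\sum_{a\ge0}(a+1)\eps_a\le n^2$. As $\eps_a$ is non-increasing, $(a+1)^2\eps_a\le2n^2$. Thus $d_a^2\le2n^2\eps_a\le R^2$ for $a\ge b$. Also
\begin{equation}\label{eq:sumeps}
\Big(\sum_{a\ge b}\eps_a\Big)^2\le2\eps\sum_{a\ge b}(a+1)\eps_a\le R^2 .
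\end{equation}
Off finitely many curves we have $\mu_a(\xi)=\rho_a$ for all $a$, and there the required bound follows from (ii) and \eqref{eq:sumeps}. It remains to bound $\sum_{a>2b}\mu_a(\Gamma)$ for an irreducible curve $\Gamma=\{\gamma=0\}$, of degree $e$ say.

Let $F'_a$ and $F''_a$ be the image and kernel, on $F_a$, of multiplication by the indicator function of $G\setminus\Gamma$. Both are chains, and we mark their invariants with primes. For each $z$ the sequence $0\to M''\to M\to M'\to0$ is exact, so
\[
d_a=d_a'+d_a'',\qquad\mu_a\le\mu_a'+\mu_a'',\qquad\kappa_a''\le\kappa_a .
\]

The chain $F'$ is generated, and $\gamma$ acts injectively on it. If $e\le a/2$, then \eqref{eq:curve} gives $\mu'_a(\Gamma)\le\eps_{\lceil a/2\rceil}$. If $e\ge(a+1)/2$, then \eqref{eq:pencil} and (ii) give $\mu'_a(\Gamma)\le3\eps_a$. In both cases $\mu'_a(\Gamma)\le\eps_{\lceil a/2\rceil}+2\eps_a$, so by \eqref{eq:sumeps}
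\[
\sum_{a>2b}\mu'_a(\Gamma)\le4R .
\]

The grid $G$ is covered by at most $n$ parallel lines, none equal to $\Gamma$. Hence $\sum d_a''\le|G\cap\Gamma|\le en$, and \eqref{eq:pencil} gives
\[
\sum_{a>2b}\mu''_a(\Gamma)\le n+\sum_{a>2b}\rho_a'' .
\]
Finally, applying \eqref{eq:tele} to $F''$ and to $F$ at a generic point $\xi$ of the plane,
\[
\sum_{a>2b}\rho''_a\le\sum_{a\ge2b}\kappa''_a(\xi)\le\sum_{a\ge2b}\kappa_a(\xi)=d_{2b}+\sum_{a>2b}\rho_a\le2R .
\]
The last three displays add up to the assertion.
\end{proof}

\section{Subspaces that grow slowly}\label{sec:slow}

Fix $\delta\ge1$. Call a subspace $V\subseteq\cE$ \emph{closed} if $V=(S_\delta V):S_\delta$. A closed subspace can be recovered from $S_jV$, for any $0\le j\le\delta$.

\begin{lemma}\label{lem:closed}
Let $\cV$ be an irreducible variety of closed subspaces, all of the same dimension, and all satisfying $\dim S_\delta V-\dim V=h$. Then

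(i) $\dim\cV\le hn^2/\delta$.

(ii) If $b=\lfloor\delta/4\rfloor\ge1$, then $\dim\cV\le11000\,hn^2/b^2$.
\end{lemma}

\begin{proof}
Passing to a dense open subset of $\cV$, we may assume that each space built from $V$ below has constant dimension. For the chain generated by $V$ we have $h=d_1+\dots+d_\delta$.

(i) Choose $0\le j<\delta$ with $d_{j+1}\le h/\delta$, and choose $\ell\in S_1$ that takes distinct values on $G$. Apply Lemma~\ref{lem:kron} to $U=S_jV$.

(ii) Let $\eps=\eps_b$ and $R=n\sqrt{2\eps}$. By Lemma~\ref{lem:growth},
\begin{equation}\label{eq:h}
h\ge d_1+\dots+d_b\ge\eps b^2/2,\qquad b\eps\le d_b\le R .
\end{equation}
Since $d_{3b}\le4b\eps$, there is a $j$ with $3b\le j<4b$ and $d_j-d_{j+1}\le4\eps$. For this $j$ we have $d_j\le\min\{4b\eps,R\}$.

Now alter the lower part of the chain. Let
\[
F_i=S_iV\quad(i\ge j-1),\qquad F_i=F_{j-1}:S_{j-1-i}\quad(i<j-1).
\]
This chain determines $V$, so we can bound $\dim\cV$ by applying Lemma~\ref{lem:tangent} to it. For $i\ge j$, the numbers $d_i$, $\mu_i$ and $\kappa_i$ have not changed. To handle $i<j$ we use the dual chain $F_a^*=F_{j-1-a}^\perp$. Transposition gives
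\[
d_a^*=d_{j-a},\qquad\mu_a^*(\xi)=\kappa_{j-a}(\xi),
\]
and hence, by \eqref{eq:tele},
\begin{equation}\label{eq:w}
w(\xi)=\sum_{a\ge1}\mu_a^*(\xi)+d_j+\sum_{i>j}\mu_i(\xi).
\end{equation}
For $a\ge0$ we have $F_a^*=S_aF_0^*$. So for $a\ge1$ the numbers $d_a^*$ and $\mu_a^*$ are those of the chain generated by $F_0^*$, and by Lemma~\ref{lem:growth}(i)
\begin{equation}\label{eq:dual}
\mu_a^*(\xi)\le\mu_0^*(\xi)=\kappa_j(\xi)\le\mu_{j+1}(\xi)+4\eps .
\end{equation}
At a generic point this gives $\rho_a^*\le5\eps$. Therefore $d_b^*\le d_0^*+5b\eps\le9b\eps$, and so $\eps_b^*\le9\eps$. Two applications of Lemma~\ref{lem:growth}(iii) show that, for all but finitely many $\xi$,
\[
\sum_{i>j}\mu_i(\xi)\le6R+n,\qquad\mu_{j+1}(\xi)\le\frac{6R+n}{b},\qquad\sum_{a>2b}\mu_a^*(\xi)\le18R+n .
\]
The middle inequality uses Lemma~\ref{lem:growth}(i) for the chain generated by $V$, and $j\geq 3b$. By \eqref{eq:dual} and \eqref{eq:h}, it implies $\sum_{a=1}^{2b}\mu_a^*(\xi)\le20R+2n$. So \eqref{eq:w} allows us to take
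\[
w_1=45R+4n .
\]

Case 1: $\eps\ge1/5$. Then $n\le1.6R$, so $w_0\le w_1\le52R$. By \eqref{eq:h}, $R^2\le4hn^2/b^2$. Hence $\dim\cV\le10816\,hn^2/b^2$.

Case 2: $\eps<1/5$. Then $w_1\le33n$. The integers $\rho_a^*$ for $a\ge1$ and $\rho_i$ for $i>j$ are less than $1$, so they vanish, and $w_0=d_j\le4b\eps\le8h/b$. If $d_j=0$, then $\dim\cV=0$. Otherwise $j\le2n-2$, since every function on $G$ is the restriction of an element of $S_{2n-2}$. Then $b\le n$, and $\dim\cV\le264\,hn/b\le264\,hn^2/b^2$.
\end{proof}

For $Y\in\cE^k$, let $\langle Y\rangle$ be the span of $Y_1,\dots,Y_k$.

\begin{prop}\label{prop:count}
Suppose that $k\delta\ge n^2$ or $(\delta+1)\sqrt k\ge500n$. Then for every $r\ge0$,
\[
\dim\{Y\in\cE^k:\dim S_\delta\langle Y\rangle\le r\}\ \le\ kr .
\]
\end{prop}

\begin{proof}
We first check that Lemma~\ref{lem:closed} gives $\dim\cV\le kh$. This is clear if $k\delta\ge n^2$. If not, then $k<n^2$, so $\delta+1>500$. Hence $b\ge(\delta-3)/4\ge0.248(\delta+1)$, and $kb^2\ge124^2n^2>11000\,n^2$.

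Let $\Sigma$ be an irreducible component of the set in question. For $Y\in\Sigma$ put $W=S_\delta\langle Y\rangle$ and $V=W:S_\delta$. Then $Y\in V^k$ and $S_\delta V=W$, so $V$ is closed. On a suitable dense open subset of $\Sigma$, both $V$ and $W$ have constant dimension and $V$ ranges over an irreducible variety $\cV$. Thus
\[
\dim\Sigma\le\dim\cV+k\dim V\le k(\dim W-\dim V)+k\dim V\le kr.\qedhere
\]
\end{proof}

\section{Generic free algebraic sets}\label{sec:main}

Only the terms of degree at most one in $Y$ have to be perturbed. Let $\cL_D\subseteq\cP_D$ consist of the systems in which every word has at most one letter from $Y_1,\dots,Y_k$.

\begin{theorem}\label{thm:main}
Let $n,D\ge2$ and $k\ge1$ satisfy \eqref{eq:range}. Let $f$ be any system, and let $\cQ$ be any finite dimensional space of systems that contains $\cL_D$. Then a generic $p\in f+\cQ$ has the following properties.

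(i) There are algebraic sets $C_m\subset\C^m$, $2\le m\le n$, with $\dim C_m\le1$, such that if $X\in\M_n$ has distinct eigenvalues and admits a non-commuting solution, then for some $m$, some $m$ of its eigenvalues form a point of $C_m$.

(ii) Over a generic $X\in\M_n$ there are finitely many solutions, and all are commuting and non-singular.

(iii) If $f=0$ and $\cQ=\cP_D$, the number of solutions in (ii) is $D^{kn}$.
\end{theorem}

\begin{proof}
(i) Fix $2\le m\le n$. Let $\lambda\in\C^m$ have distinct coordinates, and let $X=\diag(\lambda)$. For $Y\in\M_m^k$, let $r(Y)$ be the rank of the evaluation map $\cQ\to\M_m^k$, $q\mapsto q(X,Y)$. We claim that
\begin{equation}\label{eq:key}
\dim\{Y:r(Y)\le r\}\le r\qquad\text{for all }r\ge0 .
\end{equation}
By \eqref{eq:grid}, $r(Y)\ge k\dim S_{D-1}\langle Y\rangle$. So if $D\ge1+n^2/k$ or $D\ge500n/\sqrt k$, the claim follows from Proposition~\ref{prop:count}, with $\delta=D-1$.

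Suppose instead that $D\ge2n-2$. Every diagonal matrix is a polynomial in $X$ of degree less than $m$. For $a\ne b$, the polynomial
\[
(s-\lambda_b)\prod_{c\ne a,b}(s-\lambda_c)(t-\lambda_c)
\]
has degree $2m-3\le D-1$, and on the grid it is non-zero exactly at $(\lambda_a,\lambda_a)$ and $(\lambda_a,\lambda_b)$. Let $H$ consist of the diagonal positions together with those where some $Y_i$ is non-zero. By \eqref{eq:grid}, the range of the evaluation map contains all $k$-tuples supported in $H$. So $Y$ lies in a coordinate subspace of dimension at most $r(Y)$, and \eqref{eq:key} follows again.

For given $\lambda$ and $Y$, the set of $p\in f+\cQ$ with $p(X,Y)=0$ is either empty or an affine subspace of codimension $r(Y)$. By \eqref{eq:key}, the variety
\[
\{(p,\lambda,Y):\ \lambda\text{ has distinct coordinates},\ p(\diag(\lambda),Y)=0\}
\]
has dimension at most $\dim\cQ+m$. Its fibre over a generic $p$ therefore has dimension at most $m$. Let $C_m$ be the closure of the set of $\lambda$ that occur in this fibre with a connected $Y$. By Lemma~\ref{lem:torus}(ii),
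\[
\dim C_m\le m-(m-1)=1 .
\]
Now diagonalize $X\in\M_n$ and apply Lemma~\ref{lem:torus}(i).

(ii) Since $C_m\ne\C^m$, all solutions over a generic $X$ are commuting. Take $X=\diag(\lambda)$. A commuting solution is then a direct sum of scalar solutions $P_a=(\lambda_a,y_a)\in\C\times\C^k$. At such a point, $\partial p/\partial Y$ acts separately on the $(a,b)$ entries of its argument, by a $k$-by-$k$ matrix $\Delta_p(P_a,P_b)$ that depends polynomially on $p$, $P_a$ and $P_b$.

Consider the triples $(p,P_1,P_2)$ with $\lambda_1\ne\lambda_2$ and $p(P_1)=p(P_2)=0$. These are $2k$ independent affine conditions on $p$, so the triples form an irreducible variety of dimension $\dim\cQ+2$. Let $\psi:\C\to\C^k$ be the affine map with $\psi(\lambda_a)=y_a$ for $a=1,2$. Adding $c\,(Y-\psi(X))\in\cL_D$ to $p$ keeps us in the variety, and adds $cI$ to $\Delta_p$. Hence
\[
\det\Delta_p(P_1,P_1)\,\det\Delta_p(P_1,P_2)=0
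\]
defines a subset of dimension at most $\dim\cQ+1$. For generic $p$, the pairs $(\lambda_1,\lambda_2)$ arising from this subset lie on a curve. If no pair of eigenvalues of $X$ is on that curve, every commuting solution is non-singular. So over a generic $X$ all solutions are isolated, and there are finitely many.

(iii) For generic $p$ and generic $\lambda_a$, the scalar equations $p(\lambda_a,y)=0$ are $k$ generic equations of degree $D$ in $k$ unknowns. By B\'ezout's theorem there are $D^k$ choices for each $y_a$.
\end{proof}

\begin{remark}
The bound $\dim C_m\le1$ is attained for every $m$ when $f=0$, $\cQ=\cP_D$ and $D$ is large. We use \cite[Theorem 6.4]{am}: if a tuple $A$ generates $\M_m$, then one can prescribe the value of a free polynomial at $A$, together with its derivatives in any directions that are linearly independent modulo $\{AT-TA:T\in\M_m\}$.

Take such an $A=(\diag(\lambda),Y)$, with the $\lambda_a$ distinct. The directions that move $\lambda_2,\dots,\lambda_m$, together with a basis of a complement of $\{YT-TY:T\text{ diagonal}\}$ in $\M_m^k$, are $km^2$ directions of this kind. So some system $p$ vanishes at $A$ and has invertible derivative on their span. By the classical implicit function theorem, a connected solution persists under all small changes of $p$ and $\lambda_1$. Thus $\dim C_m\ge1$ on a Euclidean open subset of $\cP_D$. As this condition is constructible, it holds generically.
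\end{remark}

\section{No uniform degree bound}\label{sec:sharp}

Below the range \eqref{eq:range}, by no more than a constant factor, the conclusion of Theorem~\ref{thm:main} can fail for every perturbation at once. The next theorem completes the proof of Theorem~\ref{thm:threshold}.

\begin{theorem}\label{thm:sharp}
Let $D\ge2$ and $n\ge D+\sqrt{2k}\,(D+2)$. There is a system $f$ such that, for every $p\in f+\cP_D$ and every $X\in\M_n$ with distinct eigenvalues, there is a solution $Y$ over $X$ for which $X$ and $Y_1$ generate $\M_n$.
\end{theorem}

\begin{proof}
Let $\nu=1+\lfloor(n-D)/2\rfloor$ and $\sigma=\nu+D-1$. Then
\begin{equation}\label{eq:room}
(\nu-1)(n-\sigma)=\Big\lfloor\frac{(n-D)^2}{4}\Big\rfloor\ \ge\ k\binom{D+2}{2}.
\end{equation}
Let $e_i$ be the standard basis vectors and $E_{ij}$ the matrix units. With indeterminates $a_i$ and $u_{ij}$, define matrices $A$ and $B$ by
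\begin{gather*}
Ae_i=e_{i+1}\quad(i<n),\qquad Ae_n=\sum_ia_ie_i,\\
B=E_{1\sigma}+E_{\nu n}+\sum_{i<\nu,\ j>\sigma}u_{ij}E_{ij}.
\end{gather*}
The range of $B$ lies in the span of $e_1,\dots,e_\nu$, and $B$ kills $e_1,\dots,e_{\sigma-1}$. Column $\sigma$ of $B$ is $e_1$, and row $\nu$ is $e_n^t$. Therefore
\begin{equation}\label{eq:nil}
BA^jB=0\quad(0\le j\le D-2),\qquad BA^{D-1}B=E_{1n}.
\end{equation}

The unital $\C$-algebra generated by $A$ and $B$ thus contains $E_{in}=A^{i-1}E_{1n}$ for every $i$. Since $E_{ij}A(I-E_{nn})=E_{i,j-1}$ for $j\ge2$, it contains all the matrix units. So it contains each of the scalar matrices
\[
u_{ij}I=\sum_lE_{li}BE_{jl}.
\]

By \eqref{eq:nil}, the only words of length at most $D$ that can be non-zero at $(A,B,0,\dots,0)$ are $X^a$ with $a\le D$, and $X^aY_1X^b$ with $a+b<D$. Let $\mathcal W$ be the set of these $\binom{D+2}{2}$ words. By \eqref{eq:room}, we can assign to the pairs $(i,\omega)\in\{1,\dots,k\}\times\mathcal W$ distinct variables $u(i,\omega)$ from among the entries of $B$. Choose free polynomials $h_{i,\omega}$, with complex coefficients, such that $h_{i,\omega}(A,B)=u(i,\omega)I$, and define
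\[
f_i=-\sum_{\omega\in\mathcal W}h_{i,\omega}(X,Y_1)\,\omega .
\]

Given $q\in\cP_D$, specialize $u(i,\omega)$ to the coefficient of $\omega$ in $q_i$, and the remaining $u$'s to $0$. Then $f+q$ vanishes at $(A,B,0,\dots,0)$ for all values of the $a_i$, and $A$ and $B$ still generate $\M_n$. Finally, a matrix with distinct eigenvalues is similar to $A$ for suitable $a_i$.
\end{proof}

\section{All sizes at once}

The obstruction in Theorem~\ref{thm:sharp} disappears if the perturbation may be entire, and then no genericity is needed in the equation.

\begin{theorem}\label{thm:entire}
Let $f$ be any system, let $c\in\C\setminus\{0\}$, and define
\[
p_i(X,Y)=f_i(X,Y)+c\sum_{j\ge0}\frac{X^j\,Y_i\,X^{(i+1)j}}{j!},\qquad1\le i\le k .
\]
For every $n$ there is a non-zero entire function $\Theta$ on $\M_n$ such that, if $\Theta(X)\ne0$, there are finitely many solutions over $X$, and all are commuting.
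\end{theorem}

\begin{proof}
For $X=\diag(\lambda)$, the equations are
\begin{equation}\label{eq:schur}
f_i(X,Y)_{ab}+\eta_{iab}\,(Y_i)_{ab}=0,
\end{equation}
where $\eta_{iab}=c\exp(\lambda_a\lambda_b^{i+1})$. First regard the $\eta_{iab}$ as independent variables. If $(Y_i)_{ab}\ne0$, then $\eta_{iab}$ is determined by $\lambda$ and $Y$. Stratifying by the set of non-zero entries of $Y$, we see that the triples $(\lambda,\eta,Y)$ satisfying \eqref{eq:schur} form a variety of dimension at most $n+kn^2$. This is the dimension of the space of $(\lambda,\eta)$. So there is a non-zero polynomial $P$ such that \eqref{eq:schur} has finitely many solutions $Y$ whenever $P(\lambda,\eta)\ne0$.

Now substitute the exponentials for $\eta$ in $P$. The monomials $\lambda_a\lambda_b^{i+1}$ are distinct for distinct $(i,a,b)$, so the result has the form
\[
\theta(\lambda)=\sum_lP_l(\lambda)e^{Q_l(\lambda)},
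\]
where the $P_l$ are non-zero polynomials and the $Q_l$ are distinct polynomials without constant term. Such exponentials are linearly independent over the polynomials, so $\theta\not\equiv0$. Let $\Theta(X)$ be the discriminant of $X$ times the product of the values of $\theta$ at all orderings of the eigenvalues of $X$. This is a symmetric entire function of the eigenvalues, hence entire in $X$. Lemma~\ref{lem:torus}(iii) finishes the proof.
\end{proof}

The system $f$ in Theorem~\ref{thm:sharp} has large degree, so that theorem does not answer the following.

\begin{ques}\label{q}
Fix $k$ and $D$. Is it true, for every $n$, that a generic $p\in\cP_D$ has only commuting solutions over a generic $X\in\M_n$?
\end{ques}

Theorem~\ref{thm:main} gives a positive answer in the range \eqref{eq:range}. The answer is also yes for all $n$ when $k=1$ and $D=2$, by the classical treatment of Riccati equations \cite{pot,bou}. Indeed, after scaling, $p=Y^2+a(X)Y+Yb(X)+c(X)$, and $p(X,Y)=0$ says that the subspace $\{(v,Yv):v\in\C^n\}$ is invariant under
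\[
\begin{pmatrix}b(X)&I\\-c(X)&-a(X)\end{pmatrix}.
\]
For generic $p$ the conic $(\mu-b(x))(\mu+a(x))+c(x)=0$ is smooth, so for generic $X$ this matrix has $2n$ distinct eigenvalues. It then has finitely many invariant subspaces, and Lemma~\ref{lem:torus}(iii) applies.

\end{document}
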